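\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\OO}{\mathcal O}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}

\title[Equalities of simplest quartic extensions]
{Equalities among simplest quartic extensions of number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
For $t$ in a number field $k$, let
\[
 f_t(X)=X^4-tX^3-6X^2+tX+1
\]
and let $K_t$ be the splitting field of $f_t$ over $k$.  Zhang proved that
for $k=\Q$ the integral solutions of $K_m=K_n$ with $m\neq\pm n$ are, up to
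signs and order,
\[
 (1,103),\qquad(2,22),\qquad(4,956).
\]
We show that this list remains complete over every imaginary quadratic field
whose discriminant satisfies $|D|\ge13456$, and that the other imaginary
quadratic fields together contribute a finite, effectively computable set of
further solutions.  Over every number field that is neither $\Q$ nor imaginary
quadratic, the integral solutions are Zariski dense in the plane.

The finiteness statements come from one explicit inequality, valid for
arbitrary parameters in an arbitrary number field.  For rational parameters
with denominators at most $q$ it reads $\min\{|m|,|n|\}<58q^3$.  The proof uses
the product formula and a hypergeometric continued fraction.
\end{abstract}

\maketitle

\section{Introduction}

Let $k\subset\C$ be a number field with ring of integers $\OO_k$.  For
$t\in k$ with $t^2\neq-16$ set
\[
 f_t(X)=X^4-tX^3-6X^2+tX+1
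\]
and let $K_t=k(\rho_t)$, where $\rho_t\in\C$ is a root of $f_t$.  This field
does not depend on the root, and $K_{-t}=K_t$.  We call $(m,n)\in k^2$ a
\emph{coincidence over $k$} if
\[
 m\neq\pm n,\qquad (m^2+16)(n^2+16)\neq0,\qquad K_m=K_n.
\]
Lists of coincidences are always given up to the order and the signs of the
two entries.

For $k=\Q$ and $t\in\Z\setminus\{0,\pm3\}$ the $K_t$ are the simplest quartic
fields of M.-N.~Gras \cite{Gras1978}.  Hoshi \cite{Hoshi} gave a criterion for
$K_m=K_n$ over any field of characteristic different from $2$, and listed the
coincidences
\begin{equation}\label{eq:three}
 (1,103),\qquad(2,22),\qquad(4,956).
\end{equation}
He showed that there are no others in $\Z^2$ with $\min\{|m|,|n|\}\le1000$.
After uniqueness results of Pincus and Washington \cite{PW}, Zhang
\cite[Theorem~1.1]{Zhang} removed the restriction on the size of the
parameters.

Over a general number field, Hoshi proved that each \emph{fixed}
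$n\in\OO_k$ has only finitely many partners $m\in\OO_k$
\cite[Corollary~1.3]{Hoshi}.  This says nothing about how many $n$ have a
partner.  Over imaginary quadratic fields, the related Thue inequality
$|y^4f_t(x/y)|\le1$ was solved by Ga\'al, Jadrijevi\'c and Remete \cite{GJR}
for $t\in\Z$, and by Earp-Lynch, Faye, Goedhart, Vukusic and Wisniewski
\cite{EFGVW} for $|t|\ge100$.  The latter paper also treats right-hand sides up
to $|t|^{2-\eps}$.  Already over $\Q$, however, an equality of fields leads to
right-hand sides as large as $t^2+16$.

Our first result extends Zhang's classification to imaginary quadratic
parameters.

\begin{theorem}\label{thm:main}
Let $k$ be an imaginary quadratic field of discriminant $D$, and consider
coincidences $(m,n)\in\OO_k^2$ over $k$.
\begin{enumerate}
\item[(a)] If $|D|\ge13456$, the coincidences are exactly the pairs
\eqref{eq:three}.
\item[(b)] For every $D$, a coincidence not in \eqref{eq:three} has a non-real
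entry of absolute value less than $58$.  As $k$ runs through all imaginary
quadratic fields, these coincidences form a finite, effectively computable set.
\item[(c)] For every $D$, the coincidences for which $K_m$ is abelian of degree
$8$ over $\Q$ are exactly the pairs \eqref{eq:three}, together with
\[
 \left(\frac{1+5\sqrt{-3}}2,\frac{1-5\sqrt{-3}}2\right)
 \quad\text{and}\quad
 \left(\frac{5+3\sqrt{-11}}2,\frac{5-3\sqrt{-11}}2\right)
\]
when $D=-3$ and $D=-11$, respectively.
\end{enumerate}
\end{theorem}

No further base field admits a finite classification.

\begin{theorem}\label{thm:dichotomy}
Let $k$ be a number field, $S$ a finite set of primes of $k$, possibly empty,
and $\OO$ the ring of $S$-integers.  The set of coincidences over $k$ that lie
in $\OO^2$ is finite if and only if $S$ is empty and $k$ is $\Q$ or imaginary
quadratic.  In every other case the coincidences in $\OO^2$ with $[K_m:k]=4$ are
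Zariski dense in the affine plane.
\end{theorem}

A bound does survive over every number field, once we take account of the size
of the parameters at the other places.  Let $v$ be the place given by
$k\subset\C$.  For a place $w$ of $k$, let $|\cdot|_w$ extend the ordinary or
$p$-adic absolute value of $\Q$, and put $d_w=[k_w:\Q_w]/[k_v:\R]$.  Define
\[
 q(t)=\prod_{w\neq v}\|t\|_w^{d_w},
 \qquad
 \|t\|_w=
 \begin{cases}
  \max\{1,|t|_w\}&\text{if $w$ is finite},\\
  3(|t|_w+4)&\text{if $w$ is infinite}.
 \end{cases}
\]
For $k=\Q$, the number $q(t)$ is the denominator of $t$.  If $k$ is imaginary
quadratic and $t\in\OO_k$, then $q(t)=1$.

\begin{theorem}\label{thm:bound}
Every coincidence $(m,n)$ over a number field $k\subset\C$ satisfies
\[
 \min\{|m|,|n|\}<58\max\{q(m),q(n)\}^3.
\]
\end{theorem}

The main step of Zhang's proof, \cite[Proposition~5.1]{Zhang}, is the bound
$\min\{m,n\}\le1000$ for $k=\Q$ and positive integers $m,n$.  That proof uses
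the ordering of $\R$, simple continued fractions, and fractions in lowest
terms.  We keep Hoshi's criterion and the Gaussian identity of
\cite[Section~3]{Zhang}, but evaluate the identity at every place of $k$.  No
Thue equation is then needed, and the class group plays no role.  The resulting
approximation is excluded by the hypergeometric method of Thue and Siegel
\cite{Siegel}, which was applied to $f_t$ by Chen and Voutier \cite{CV} and by
Lettl, Peth\H{o} and Voutier \cite{LPV}; see Wakabayashi \cite{Wakabayashi} for
the Thue inequalities with a rational parameter.

Two points are left open.  We do not enumerate the finite set in
Theorem~\ref{thm:main}(b); it contains pairs that are not covered by part~(c),
such as $(3+\sqrt{-14},\,3-\sqrt{-14})$.  We also do not know the best exponent
in Theorem~\ref{thm:bound}, which lies between $1$ and $3$.  See
Remarks~\ref{rem:14} and~\ref{rem:exponent}.

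Section~\ref{sec:literature} collects the quoted results.
Theorem~\ref{thm:bound} is proved in
Sections~\ref{sec:cf}--\ref{sec:large}, and the other two theorems in
Sections~\ref{sec:abelian}--\ref{sec:proof}.

\section{Results taken from earlier work}\label{sec:literature}

Throughout we write
\[
 R(X)=X^4-6X^2+1,\qquad P(X)=X-X^3,\qquad \sigma(X)=\frac{X-1}{X+1},
\]
so that
\begin{equation}\label{eq:RP}
 f_t=R+tP,\qquad (1\pm\ii X)^4=R(X)\pm4\ii P(X).
\end{equation}

\subsection{Results of Gras, Hoshi and Zhang}

The following facts are standard; see \cite[Sections~1 and~3]{Hoshi}.  The
discriminant of $f_t$ is $4(t^2+16)^3$.  The map $\sigma$ permutes the four
roots cyclically, $\sigma^2(X)=-1/X$, and $\operatorname{Gal}(K_t/k)$ acts on
the roots as a subgroup of $\langle\sigma\rangle$.  The element
$u=\rho_t-1/\rho_t$ is fixed by $\sigma^2$ and satisfies
\begin{equation}\label{eq:u}
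 u^2-tu-4=0,\qquad\text{that is,}\qquad t=u-\frac4u.
\end{equation}
Hence $[K_t:k]=4$ exactly when $u\notin k$, that is, when $t^2+16$ is not a
square in $k$.

\begin{theorem}[Hoshi]\label{thm:hoshi}
Let $m,n\in k$ satisfy $m\neq\pm n$ and $(m^2+16)(n^2+16)\neq0$.  Then
$K_m=K_n$ if and only if, possibly after replacing $n$ by $-n$, the equation
\begin{equation}\label{eq:hoshi}
 (m-n)R(\xi)=(mn+16)P(\xi)
\end{equation}
has a solution $\xi\in k$.  If one solution of \eqref{eq:hoshi} lies in $k$,
then all four do.
\end{theorem}

\noindent
This is \cite[Theorem~1.1]{Hoshi}.

\begin{theorem}[Gras; Hoshi; Zhang]\label{thm:zhang}
For $n\in\Z$ the field $\Q(\rho_n)$ is totally real.  It is $\Q(\sqrt2)$ for
$n=0$, it is $\Q(\sqrt5)$ for $n=\pm3$, and it is cyclic quartic otherwise.  The
coincidences over $\Q$ that lie in $\Z^2$ are the pairs \eqref{eq:three}.
\end{theorem}

\noindent
For the first two sentences see \cite[Proposition~6]{Gras1978} and
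\cite[Lemma~4.1]{Hoshi}.  They show that $0$ occurs in no such coincidence, so
the last sentence is \cite[Theorem~1.1]{Zhang}.

\subsection{Classical formulas and an estimate of Voutier}

For $|\operatorname{Re}z|<\pi/2$ and $0<a<1$ we have the continued fraction
\cite[4.3.95]{AS}
\begin{equation}\label{eq:tan}
 \tan az=
 \frac{a\tan z}{1+{}}\;
 \frac{(1^2-a^2)\tan^2z}{3+{}}\;
 \frac{(2^2-a^2)\tan^2z}{5+{}}\;\cdots .
\end{equation}
Put $H_r(z)={}_2F_1(-r,-r-\frac14;\frac34;z)$.  The monic Jacobi polynomial
$p_r(x)$ with parameters $(-\frac14,\frac14)$ is a constant multiple of
$(x+1)^rH_r\bigl(\frac{x-1}{x+1}\bigr)$, and
\begin{equation}\label{eq:jacobi}
 p_0=1,\qquad p_1=x-\frac14,\qquad
 p_{r+1}=xp_r-\frac{r^2-\frac1{16}}{4r^2-1}\,p_{r-1};
\end{equation}
see \cite[(4.3.2) and (4.5.1)]{Szego}.  Below, $(a)_r=a(a+1)\cdots(a+r-1)$.

\begin{theorem}[Voutier]\label{thm:voutier}
For every $r\ge1$ there is a rational number $\gamma_r>0$ such that
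\[
 \gamma_rH_r(1-8x)\in\Z[x],
 \qquad
 \gamma_r\,\frac{r!}{(3/4)_r}<0.83\left(\frac{e^{1.68}}8\right)^r.
\]
\end{theorem}

\noindent
This is the first inequality of \cite[Lemma~2.3(a)]{Voutier}, with $d'=64$ and
$\gamma_r=D_{4,r}/N_{64,4,r}$ in the notation used there.  An earlier estimate
of this type is in \cite{LPV}.

\subsection{Results of Siegel and Gy\H{o}ry}

\begin{theorem}[Siegel; Gy\H{o}ry]\label{thm:siegel}
Let $L$ be a number field and $S$ a finite set of primes of $L$.
\begin{enumerate}
\item[(a)] If $G\in L[x]$ has degree at least $3$ and no repeated root, then
$y^2=G(x)$ has finitely many solutions in $S$-integers.
\item[(b)] The solutions of $x+y=1$ in $S$-units form a finite, effectively
computable set.
\end{enumerate}
\end{theorem}

\noindent
See \cite[Theorem~IX.4.3]{Silverman} for (a) and \cite{Gyory} for (b).

\section{Approximations to the small root}\label{sec:cf}

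For $t\in\C$ with $|t|\ge58$ put
\[
 \tau(t)=\tan\left(\frac14\arctan\frac4t\right),
\]
with the principal branch of $\arctan$.  Then
\begin{equation}\label{eq:tau}
 \left(\frac{1+\ii\tau(t)}{1-\ii\tau(t)}\right)^4=\frac{t+4\ii}{t-4\ii},
\end{equation}
so $-\tau(t)$ is the root of $f_t$ near $0$.  Taking $a=1/4$ in \eqref{eq:tan}
and rescaling gives
\begin{equation}\label{eq:cf}
 \tau(t)=\frac{b_0}{t+{}}\;\frac{b_1}{t+{}}\;\frac{b_2}{t+{}}\;\cdots,
 \qquad b_0=1,\quad b_r=\frac{16r^2-1}{4r^2-1}\quad(r\ge1).
\end{equation}
The convergents are $A_r/B_r$, where $A_0=0$, $A_1=1$, $B_0=1$, $B_1=t$, and
both sequences in $\Q[t]$ satisfy
\begin{equation}\label{eq:rec}
 Z_{r+1}=tZ_r+b_rZ_{r-1}\qquad(r\ge1).
\end{equation}
Put $\beta_r=b_0b_1\cdots b_r$.  Since $b_r=4+3/(4r^2-1)$ and
$\sum_{r\ge1}1/(4r^2-1)=1/2$,
\begin{equation}\label{eq:beta}
 4<b_r\le5,\qquad \beta_r\le e^{3/8}4^r<1.46\cdot4^r\qquad(r\ge1).
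\end{equation}
We fix the constants
\[
 \lambda=1.002,\qquad \mu=2.683>\tfrac12e^{1.68}.
\]

\begin{lemma}\label{lem:errors}
Let $N=|t|\ge58$.  Then $0<|\tau(t)|\le\lambda/N$ and $B_r(t)\neq0$ for all $r$.
The errors $\delta_r=|\tau(t)-A_r(t)/B_r(t)|$ tend to $0$ and satisfy
\begin{equation}\label{eq:errors}
 |B_r(t)|\,\delta_r\le\beta_r\left(\frac\lambda N\right)^{r+1},
 \qquad
 \delta_r\ge\frac{\beta_r}{(\lambda N)^{2r+1}}.
\end{equation}
\end{lemma}

\begin{proof}
On the disc $|z|\le6/N$ we have
\begin{equation}\label{eq:disc}
 N/\lambda\le|t+z|\le\lambda N.
\end{equation}
The maps $z\mapsto b_r/(t+z)$ therefore send this disc into itself and contract
it uniformly.  Hence the tail $T_r$ of \eqref{eq:cf} beginning with $b_r$
converges to a point of the disc.  We have $T_0=\tau(t)$ and
$T_r=b_r/(t+T_{r+1})$, so
\[
 \frac{b_r}{\lambda N}\le|T_r|\le\frac{\lambda b_r}N.
\]
From $b_r-tT_r=T_rT_{r+1}$ and \eqref{eq:rec}, induction gives
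\[
 B_r\tau(t)-A_r=(-1)^rT_0T_1\cdots T_r.
\]
Finally, $B_{r+1}/B_r=t+b_rB_{r-1}/B_r$, so induction and \eqref{eq:disc} give
$N/\lambda\le|B_{r+1}/B_r|\le\lambda N$.  All the assertions follow.
\end{proof}

\begin{lemma}\label{lem:denominators}
For every $r\ge1$ there is a positive integer $\ell_r\le\mu^{r-1}$ such that
$\ell_rA_r$ and $\ell_rB_r$ belong to $\Z[t]$.
\end{lemma}

\begin{proof}
Take $\ell_1=1$, and let $r\ge2$.  Comparing \eqref{eq:jacobi} with
\eqref{eq:rec} shows that $B_r+\ii A_r=(4/\ii)^rp_r(\ii t/4)$.  This polynomial
is monic, so
\begin{equation}\label{eq:hyper}
 H_r(1)\,(B_r+\ii A_r)=(t-4\ii)^rH_r\left(\frac{t+4\ii}{t-4\ii}\right).
\end{equation}
The argument of $H_r$ on the right is $1-8x$ with $x=-\ii/(t-4\ii)$.  By
Theorem~\ref{thm:voutier}, $\gamma_r$ times \eqref{eq:hyper} lies in
$\Z[\ii][t]$.  Thus $\ell_r=\gamma_rH_r(1)$ is an integer that clears the
denominators of $A_r$ and $B_r$.  The Chu--Vandermonde identity gives
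\[
 H_r(1)=\frac{(r+1)_r}{(3/4)_r}=\binom{2r}r\frac{r!}{(3/4)_r}.
\]
Since $\binom{2r}r\le\frac38\,4^r$ for $r\ge2$, we obtain
$0<\ell_r<0.312\,\mu^r<\mu^{r-1}$.
\end{proof}

\section{An approximation attached to an equality of fields}\label{sec:identity}

With our normalization the product formula reads
\[
 |a|\prod_{w\neq v}|a|_w^{d_w}=1\qquad(a\in k^\times).
\]
For $\xi\in k$ put
\[
 Y(\xi)=\prod_{w\neq v}\max\{1,|\xi|_w\}^{d_w}.
\]
This quantity takes the place of the denominator of $\xi$.

\begin{proposition}\label{prop:approx}
Let $(m,n)$ be a coincidence over $k$ with $58\le|n|\le|m|$.  Possibly after
replacing $n$ by $-n$, equation \eqref{eq:hoshi} has a solution
$\xi\in k^\times$ with
\begin{equation}\label{eq:approx}
 |\xi|<\frac{2.01}{|n|},
 \qquad
 0<|\xi-\tau(n)|<\frac{4.1\,q(m)q(n)\,|n|}{Y(\xi)^4}.
\end{equation}
\end{proposition}

\begin{proof}
Choose the sign of $n$ so that all solutions of \eqref{eq:hoshi} lie in $k$, and
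put
\[
 \xi=\frac{\tau(n)-\tau(m)}{1+\tau(n)\tau(m)}.
\]
By \eqref{eq:tau} and the addition formula for the tangent,
\[
 \left(\frac{1+\ii\xi}{1-\ii\xi}\right)^4
 =\frac{(n+4\ii)(m-4\ii)}{(n-4\ii)(m+4\ii)}.
\]
So there is $\kappa\in\C^\times$ with
\begin{equation}\label{eq:gaussian}
 (1\pm\ii\xi)^4=\kappa\,(n\pm4\ii)(m\mp4\ii)
\end{equation}
for both choices of sign.  By \eqref{eq:RP} this is equivalent to
\begin{equation}\label{eq:kappa}
 R(\xi)=\kappa(mn+16),\qquad P(\xi)=\kappa(m-n).
\end{equation}
Thus $\xi$ solves \eqref{eq:hoshi}, and $\xi\in k$.  Since $m\neq n$, the second
equation in \eqref{eq:kappa} shows that $\kappa\in k$ and $\xi\neq0$.

We have
\[
 \tau(n)-\xi=\tau(m)\,\frac{1+\tau(n)^2}{1+\tau(n)\tau(m)},
\]
so Lemma~\ref{lem:errors} gives
\begin{equation}\label{eq:close}
 0<|\xi-\tau(n)|<\frac{1.003}{|m|},
 \qquad
 |\xi|<\frac{2.01}{|n|}<0.035.
\end{equation}

We claim that for every place $w\neq v$,
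\begin{equation}\label{eq:local}
 \max\{1,|\xi|_w\}^4\le|\kappa/4|_w\,\|m\|_w\|n\|_w.
\end{equation}
Suppose first that $w$ is finite.  If $|\xi|_w\neq1$, then
$|R(\xi)|_w=\max\{1,|\xi|_w\}^4$.  If $|\xi|_w=1$, the identity
\[
 4=\frac{5-\xi^2}{\xi}\,P(\xi)-R(\xi)
\]
gives $|4|_w\le\max\{|R(\xi)|_w,|P(\xi)|_w\}$.  In both cases
\[
 |4|_w\max\{1,|\xi|_w\}^4
 \le\max\{|R(\xi)|_w,|P(\xi)|_w\}
 \le|\kappa|_w\|m\|_w\|n\|_w,
\]
by \eqref{eq:kappa}.  Now suppose that $w$ is infinite.  The equations
\eqref{eq:kappa}, and hence \eqref{eq:gaussian}, remain true when
$\xi,\kappa,m,n$ are replaced by their images under an embedding that induces
$w$.  Since $\max\{1,|z|\}\le\max\{|1+\ii z|,|1-\ii z|\}$ for $z\in\C$, we get
\[
 \max\{1,|\xi|_w\}^4\le|\kappa|_w(|m|_w+4)(|n|_w+4)
 =|\kappa/9|_w\,\|m\|_w\|n\|_w.
\]
This proves \eqref{eq:local}.

Multiplying over $w\neq v$ and applying the product formula to $\kappa/4$ gives
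\[
 Y(\xi)^4\le\frac{4\,q(m)q(n)}{|\kappa|}
 =4\,q(m)q(n)\,\frac{|mn+16|}{|R(\xi)|}.
\]
Here $|mn+16|<1.005|mn|$, and $|R(\xi)|>0.992$ by \eqref{eq:close}.  As
$4\cdot1.005\cdot1.003/0.992<4.1$, the bound \eqref{eq:approx} follows from
\eqref{eq:close}.
\end{proof}

\section{Exclusion of large parameters}\label{sec:large}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Put $q=\max\{q(m),q(n)\}\ge1$, and suppose that
\[
 58q^3\le N=|n|\le|m|.
\]
Take $\xi$ from Proposition~\ref{prop:approx}; changing the sign of $n$ affects
neither $N$ nor $q$.  Write $Y=Y(\xi)$ and $\eta=|\xi-\tau(n)|$, so that
\begin{equation}\label{eq:eta}
 0<\eta<\frac{4.1\,q^2N}{Y^4}.
\end{equation}
From now on $A_r$, $B_r$ and $\delta_r$ are evaluated at $t=n$.

We begin with a lower bound for $Y$.  Since $\xi\neq0$, the product formula gives
$1/Y\le|\xi|<2.01/N$.  Then \eqref{eq:eta} gives $\eta<67q^2/N^3<0.02/N$.  This
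improves the bound for $\xi$ to $|\xi|\le\lambda/N+\eta<1.03/N$, whence
\begin{equation}\label{eq:Y}
 Y>\frac N{1.03}.
\end{equation}

Next, let $r\ge1$.  For every $w\neq v$,
\[
 |\ell_r(B_r\xi-A_r)|_w\le\|n\|_w^r\max\{1,|\xi|_w\}.
\]
For finite $w$ this follows from Lemma~\ref{lem:denominators}, because $A_r$ and
$B_r$ have degree at most $r$.  For infinite $w$ it follows from $\ell_r\le3^r$
and the inequality $|A_r|_w+|B_r|_w\le(|n|_w+4)^r$, which is obtained from
\eqref{eq:rec} by induction.  The product formula now yields
\begin{equation}\label{eq:liouville}
 \xi\neq\frac{A_r}{B_r}
 \quad\Longrightarrow\quad
 1\le\ell_r\,|B_r\xi-A_r|\,q^r\,Y.
\end{equation}

We show that $\xi$ is not the first convergent $A_1/B_1=1/n$.  Substituting
$\xi=1/n$ in \eqref{eq:hoshi} gives $m(1-5n^2)=n(n^4+10n^2-15)$, and therefore
\[
 (5n^2-1)(125mn+25n^4+255n^2-324)=324.
\]
The second factor is nonzero, and its absolute value at each $w\neq v$ is at
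most $\|m\|_w\|n\|_w^4$.  Its absolute value at $v$ is thus at least $q^{-5}$.
Hence $5N^2-1\le324q^5$, contrary to $N\ge58q^3$.

It follows that $\delta_1\ge3\eta$.  Otherwise $|\xi-1/n|<4\eta$, and
\eqref{eq:liouville} with $r=1$, together with \eqref{eq:eta} and \eqref{eq:Y},
would give
\[
 1<4N\eta\,qY<\frac{16.4\,q^3N^2}{Y^3}<\frac{18q^3}N<1.
\]

Since $\eta>0$ and $\delta_r\to0$, there is an index $r\ge1$ with
\[
 \delta_{r+1}<3\eta\le\delta_r.
\]
For this index $0<|\xi-A_r/B_r|\le\frac43\delta_r$, so \eqref{eq:liouville}
gives
\[
 \frac1Y\le\frac43\,q^r\ell_r|B_r|\delta_r.
\]
We insert this in \eqref{eq:eta}.  As $3\cdot4.1\cdot(4/3)^4<39$,
\[
 \delta_{r+1}<3\eta<39\,q^{4r+2}N\,\ell_r^4\,(|B_r|\delta_r)^4.
\]
By \eqref{eq:errors} and $\beta_{r+1}>4\beta_r$, this implies
\[
 \frac{4\beta_r}{(\lambda N)^{2r+3}}
 <39\,q^{4r+2}N\,\ell_r^4\,\beta_r^4\left(\frac\lambda N\right)^{4r+4}.
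\]
Rearranging, and using \eqref{eq:beta} and Lemma~\ref{lem:denominators}, we find
\[
 N^{2r}<\frac{39}4\,\lambda^{6r+7}\ell_r^4\beta_r^3\,q^{4r+2}
 <\frac{39\cdot1.46^3\lambda^7}{4\mu^4}\,
 \bigl(64\lambda^6\mu^4\bigr)^r q^{4r+2}.
\]
The first factor on the right is less than $0.6$, and
$64\lambda^6\mu^4<3357<58^2$.  Therefore $N<58q^{2+1/r}\le58q^3$, a
contradiction.
\end{proof}

\section{Fields that are abelian over \texorpdfstring{$\Q$}{Q}}\label{sec:abelian}

Theorem~\ref{thm:bound} still allows a small rational integer to have non-real
partners in infinitely many imaginary quadratic fields.  The next proposition
rules this out in the quartic case.

\begin{proposition}\label{prop:abelian}
Let $k$ be imaginary quadratic and $t\in\OO_k\setminus\Z$, with $t^2\neq-16$.
Suppose that $K_t$ is abelian of degree $8$ over $\Q$.  Then
\begin{equation}\label{eq:abelian}
 t=\frac{\pm1\pm5\sqrt{-3}}2
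 \qquad\text{or}\qquad
 t=\frac{\pm5\pm3\sqrt{-11}}2,
\end{equation}
with independent signs, and $K_t\neq K_n$ for every $n\in\Z$.
\end{proposition}

\begin{proof}
Write $\rho=\rho_t$, and let $g$ be the generator of $\operatorname{Gal}(K_t/k)$
with $g\rho=\sigma(\rho)$.  The number $\rho$ is a unit, and complex conjugation
commutes with every automorphism of $K_t$.  By Kronecker's theorem,
$\zeta=\overline\rho/\rho$ is a root of unity, say of order $\nu$.  Write
$g\zeta=\zeta^a$.  From $g^2\rho=-1/\rho$ we get $g^2\zeta=\zeta^{-1}$, so
$a^2\equiv-1\pmod\nu$.  Since also $\varphi(\nu)\le8$,
\[
 \nu\in\{1,2,5,10\}.
\]
If $\nu=1$, then $\rho$ and $t$ are real.  If $\nu=2$, then $\rho$ and
$\sigma(\rho)$ are both purely imaginary.  The first of these facts gives
$|\sigma(\rho)|=1$, so $\ii$ or $-\ii$ is a root of $f_t$, and $t^2=-16$.  Hence
$\nu$ is $5$ or $10$.

The relation $\overline{g\rho}=\zeta^a\,g\rho$ says that
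$\sigma(\zeta\rho)=\zeta^a\sigma(\rho)$.  Clearing denominators gives
\[
 \zeta\rho^2-s\rho-1=0,
 \qquad
 s=\frac{(1-\zeta)(1+\zeta^a)}{1-\zeta^a}.
\]
In particular $1/\rho=\zeta\rho-s$ and $(2\zeta\rho-s)^2=s^2+4\zeta$.  For
$u=\rho-1/\rho$ we obtain
\[
 u+\overline u=s(1+\zeta^{-1}),
 \qquad
 u-\overline u=(\zeta^{-1}-1)(2\zeta\rho-s).
\]
Let $c=\zeta+\zeta^{-1}$, and let $c'=\zeta^a+\zeta^{-a}$ be its conjugate in
$\Q(\sqrt5)$.  Then
\[
 (u+\overline u)^2=(c+2)h,\qquad
 (u-\overline u)^2=(c-2)(h+4),\qquad
 h=\frac{s^2}\zeta=(c-2)\frac{c'+2}{c'-2}.
\]
If $\nu=5$, then $c,c'$ are the roots of $X^2+X-1$, and the two squares are $c^2$
and $-15c^2$.  Thus
\[
 u=c\,\frac{\pm1\pm\sqrt{-15}}2,
 \qquad c-c^{-1}=-1,\qquad c+c^{-1}=\pm\sqrt5.
\]
If $\nu=10$, then $c,c'$ are the roots of $X^2-X-1$, and the two squares are
$5c^{-4}$ and $-11c^{-4}$.  Thus
\[
 u=c^{-2}\,\frac{\pm\sqrt5\pm\sqrt{-11}}2,
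 \qquad c^2-c^{-2}=\pm\sqrt5,\qquad c^2+c^{-2}=3.
\]
In each case the displayed fraction has absolute value $2$, and $t=u-4/u$ gives
\eqref{eq:abelian}.

Finally, suppose that $K_t=K_n$ with $n\in\Z$.  Then $\Q(\rho_n)$ is a real
quartic subfield of $K_t$, so $K_t=\Q(\rho_n,\zeta)$.  This field is unramified
at $3$ and $11$, because neither prime divides $10(n^2+16)$.  But it contains
$k$, which is $\Q(\sqrt{-3})$ or $\Q(\sqrt{-11})$.
\end{proof}

\begin{proposition}\label{prop:examples}
Let $t=(1+5\sqrt{-3})/2$ or $t=(5+3\sqrt{-11})/2$, and let $k=\Q(t)$.  Then
$K_t=K_{\overline t}$, and this field is abelian of degree $8$ over $\Q$.
\end{proposition}

\begin{proof}
In the two cases
\[
 t^2+16=5\left(\frac{1+\sqrt{-3}}2\right)^2
 \qquad\text{and}\qquad
 t^2+16=5\left(\frac{3+\sqrt{-11}}2\right)^2,
\]
so $[K_t:k]=4$.  For $(m,n)=(t,\overline t)$, equation \eqref{eq:hoshi} holds
with $\xi=\sqrt{-3}$ and $\xi=\sqrt{-11}$, respectively; both sides equal
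$140\sqrt{-3}$ in the first case and $564\sqrt{-11}$ in the second.  Hence
$K_t=K_{\overline t}$, and this field is Galois over $\Q$.

In the coordinate $z(X)=(1+\ii X)/(1-\ii X)$, the roots of $f_t$ are given by
$z^4=(t-4\ii)/(t+4\ii)$.  The map $\sigma$ divides $z$ by $\ii$, and the map
$\psi(X)=(X-\xi)/(1+\xi X)$ divides $z$ by $z(\xi)$.  So $\psi$ commutes with
$\sigma$, and by \eqref{eq:hoshi} it carries the roots of $f_t$ to those of
$f_{\overline t}$.  Since $\psi$ is defined over $k$, the generator $g$ of
$\operatorname{Gal}(K_t/k)$ that acts as $\sigma$ on the roots of $f_t$ also acts
as $\sigma$ on the roots of $f_{\overline t}$.  Therefore
$g\overline{\rho_t}=\sigma(\overline{\rho_t})=\overline{g\rho_t}$.  As
$K_t=\Q(\rho_t)$, the automorphism $g$ commutes with complex conjugation, and
these two generate $\operatorname{Gal}(K_t/\Q)$.
\end{proof}

\begin{remark}\label{rem:14}
For $m=3+\sqrt{-14}$ and $n=-3+\sqrt{-14}$, equation \eqref{eq:hoshi} has the
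solution $\xi=1/2$.  The number $m^2+16=11+6\sqrt{-14}$ has norm $625$ and is not
a square in $\Q(\sqrt{-14})$, where $\pm5$ are the only integers of norm $25$.
This gives a coincidence whose field has degree $8$ and is not abelian.
\end{remark}

\section{Rings with infinitely many units}\label{sec:dense}

\begin{proposition}\label{prop:dense}
Let $\OO$ be a ring of $S$-integers of a number field $k$, and suppose that
$\OO^\times$ is infinite.  Then the coincidences $(m,n)\in\OO^2$ with
$[K_m:k]=4$ are Zariski dense in the affine plane.
\end{proposition}

\begin{proof}
There are infinitely many units $\eps\equiv1\pmod{2\OO}$ that are not roots of
unity.  Fix one, write $R=R(\eps)$ and $P=P(\eps)\neq0$, and for $j\ge0$ put
\begin{equation}\label{eq:family}
 m_j=-\frac1P\left(R+\frac{(\eps^2+1)^4}{4\eps^{2j}}\right),
 \qquad
 n_j=\frac{R+4\eps^{2j}}P.
\end{equation}
Let $\theta=\eps^2-1\in4\OO$.  Then $P=-\eps\theta$, and modulo $\theta\OO$ we
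have
\[
 R=\theta^2-4\theta-4\equiv-4,\qquad
 \frac{(\eps^2+1)^4}4=\frac{(\theta+2)^4}4\equiv4,\qquad
 \eps^{2j}\equiv1.
\]
Hence $m_j,n_j\in\OO$.  The points $(m_j,n_j)$ are distinct and lie on the
irreducible conic
\[
 C_\eps:\quad (R-nP)(R+mP)=(\eps^2+1)^4.
\]
Since $(\eps^2+1)^4=R^2+16P^2$, the equation of $C_\eps$ is \eqref{eq:hoshi} with
$\xi=\eps$.  Only finitely many points of $C_\eps$ satisfy $m=\pm n$ or
$(m^2+16)(n^2+16)=0$.  By Theorem~\ref{thm:hoshi}, $(m_j,n_j)$ is a coincidence
for all large $j$.

Moreover $P^2(n_j^2+16)=G(\eps^j)$, where
\[
 G(x)=(R+4x^2)^2+16P^2
 =\bigl(4x^2+(1+\ii\eps)^4\bigr)\bigl(4x^2+(1-\ii\eps)^4\bigr).
\]
The four roots of $G$ are distinct, because $\eps\neq\pm\ii$ and $P\neq0$.  By
Theorem~\ref{thm:siegel}(a), $n_j^2+16$ is a non-square in $k$ for all large
$j$, and then $[K_{n_j}:k]=4$.

The Zariski closure in question thus contains $C_\eps$.  The conic $C_\eps$
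determines $R(\eps)/P(\eps)$, which takes infinitely many values as $\eps$
varies.  So the closure contains infinitely many irreducible curves and is the
whole plane.
\end{proof}

\begin{remark}\label{rem:exponent}
Take $k=\Q$, and let $\eps$ be a large odd integer in \eqref{eq:family}.  Then
$m_0\sim\eps^5/4$ and $n_0=(5-\eps^2)/\eps$ form a coincidence with denominators
dividing $\eps$.  So the exponent $3$ in Theorem~\ref{thm:bound} cannot be
replaced by any number less than $1$.
\end{remark}

\section{Proof of the classification}\label{sec:proof}

The following lemma is an effective form of \cite[Corollary~1.3]{Hoshi}.

\begin{lemma}\label{lem:partners}
Fix $k$, a finite set $S$ of primes of $k$, and $n\in k$ with $n^2\neq-16$.  The
$S$-integers $m$ with $K_m=K_n$ form a finite, effectively computable set.
\end{lemma}

\begin{proof}
Since $f_m(0)=1$ and $f_m(1)=-4$, both $\rho_m$ and $1-\rho_m$ are units of $K_n$
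away from the primes above $S$ and $2$.  Theorem~\ref{thm:siegel}(b) leaves a
finite, computable list of possibilities for $\rho_m$.  Each of them determines
$m=-R(\rho_m)/P(\rho_m)$, which can then be tested.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(m,n)\in\OO_k^2$ be a coincidence.  There are three cases.

Suppose that $m,n\in\Z$.  By Theorem~\ref{thm:zhang}, $K_n\cap\R=\Q(\rho_n)$, and
likewise for $m$.  So $(m,n)$ is a coincidence over $\Q$ and is one of the pairs
\eqref{eq:three}.  Conversely, these pairs are coincidences over $k$, and their
fields are abelian of degree $8$ over $\Q$.

Suppose that $n\in\Z$ and $m\notin\Z$.  The field $K_m=K_n$ is abelian over $\Q$,
so Proposition~\ref{prop:abelian} forces $[K_m:k]<4$.  By \eqref{eq:u},
$m=u-4/u$ with $u$ and $4/u$ in $\OO_k$.  Both have absolute value at least $1$,
hence at most $4$, and so $|m|\le8$.

Suppose that $m,n\notin\Z$.  Since $q(m)=q(n)=1$, Theorem~\ref{thm:bound} gives
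$\min\{|m|,|n|\}<58$.

Thus every coincidence outside \eqref{eq:three} has a non-real entry $t$ with
$|t|<58$.  There are finitely many such imaginary quadratic integers $t$, and
each determines $k=\Q(t)$.  Lemma~\ref{lem:partners} now gives (b).  A non-real
$t\in\OO_k$ satisfies $|t|\ge\frac12\sqrt{|D|}$, so $|D|<4\cdot58^2=13456$.  This
gives (a).

In the situation of (c), the second case does not occur.  In the third case
Proposition~\ref{prop:abelian} leaves only the two stated pairs, and these do
occur by Proposition~\ref{prop:examples}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
If $S$ is empty and $k$ is $\Q$ or imaginary quadratic, finiteness follows from
Theorems~\ref{thm:zhang} and~\ref{thm:main}(b).  In every other case $\OO^\times$
is infinite by the $S$-unit theorem, and Proposition~\ref{prop:dense} applies.
\end{proof}

\begin{corollary}
For every number field $k\subset\C$ and every $q\ge1$, the coincidences over $k$
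with $q(m),q(n)\le q$ form a finite, effectively computable set.  This applies
in particular to rational parameters of bounded denominator when $k=\Q$, and to
pairs of Pisot numbers each of which generates $k$.
\end{corollary}

\begin{proof}
Say $|n|\le|m|$.  Then $|n|<58q^3$ and $q(n)\le q$, so $n$ has bounded height and
lies in a finite, computable set.  The parameter $m$ is integral at every prime
of norm greater than $q^2$, so Lemma~\ref{lem:partners} applies.  A Pisot number
$t$ that generates $k$ has $q(t)\le15^{[k:\Q]-1}$.
\end{proof}

\begin{corollary}
Let $m,n$ be non-real quadratic integers, not necessarily in the same field,
with $|m|,|n|\ge58$.  Then
\[
 \Q(\rho_m)\cong\Q(\rho_n)
 \quad\Longleftrightarrow\quad
 m\in\{\pm n,\pm\overline n\}.
\]
\end{corollary}

\begin{proof}
Only the forward implication needs proof.  After replacing $n$ by $\overline n$
if necessary, the two fields are equal; call this field $K$.  Since
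$|m|,|n|>8$, the argument with \eqref{eq:u} above shows that $K$ is cyclic
quartic over both $\Q(m)$ and $\Q(n)$.  Suppose that these subfields differ.
Then $K/\Q$ is Galois, and its group has order $8$ and two cyclic subgroups of
order $4$.  It is therefore abelian or quaternion.  The first possibility
contradicts Proposition~\ref{prop:abelian}.  In the second, complex conjugation
lies in every subgroup of order $4$, so $m$ would be real.  Hence
$\Q(m)=\Q(n)$, and Theorem~\ref{thm:bound} gives $m=\pm n$.
\end{proof}

\section*{Declaration of AI use}

The proofs and the text of this paper were produced by an AI system.  No
computer algebra was used, apart from the computations behind the results quoted
in Section~\ref{sec:literature}.

\begin{thebibliography}{99}

\bibitem{AS}
M.~Abramowitz and I.~A.~Stegun (eds.),
\emph{Handbook of Mathematical Functions},
National Bureau of Standards, Washington, 1964.

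\bibitem{CV}
J.~H.~Chen and P.~M.~Voutier,
\emph{Complete solution of the Diophantine equation $X^2+1=dY^4$ and a related
family of quartic Thue equations},
J. Number Theory \textbf{62} (1997), 71--99.

\bibitem{EFGVW}
B.~Earp-Lynch, B.~Faye, E.~G.~Goedhart, I.~Vukusic, and D.~P.~Wisniewski,
\emph{On a simple quartic family of Thue equations over imaginary quadratic
number fields},
arXiv:2303.15243.

\bibitem{GJR}
I.~Ga\'al, B.~Jadrijevi\'c, and L.~Remete,
\emph{Simplest quartic and simplest sextic Thue equations over imaginary
quadratic fields},
arXiv:1810.08411.

\bibitem{Gras1978}
M.-N.~Gras,
\emph{Table num\'erique du nombre de classes et des unit\'es des extensions
cycliques r\'eelles de degr\'e~4 de $\Q$},
Publ. Math. Besan\c{c}on, no.~2 (1978), 1--133.

\bibitem{Gyory}
K.~Gy\H{o}ry,
\emph{On the number of solutions of linear equations in units of an algebraic
number field},
Comment. Math. Helv. \textbf{54} (1979), 583--600.

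\bibitem{Hoshi}
A.~Hoshi,
\emph{On the simplest quartic fields and related Thue equations},
in \emph{Computer Mathematics}, Springer, Berlin--Heidelberg, 2014, pp.~67--85;
arXiv:1004.1960.

\bibitem{LPV}
G.~Lettl, A.~Peth\H{o}, and P.~M.~Voutier,
\emph{Simple families of Thue inequalities},
Trans. Amer. Math. Soc. \textbf{351} (1999), 1871--1894.

\bibitem{PW}
D.~L.~Pincus and L.~C.~Washington,
\emph{On the field isomorphism problem for the family of simplest quartic
fields},
Acta Arith. \textbf{218} (2025), 347--356.

\bibitem{Siegel}
C.~L.~Siegel,
\emph{Die Gleichung $ax^n-by^n=c$},
Math. Ann. \textbf{114} (1937), 57--68.

\bibitem{Silverman}
J.~H.~Silverman,
\emph{The Arithmetic of Elliptic Curves}, 2nd ed.,
Graduate Texts in Mathematics 106, Springer, 2009.

\bibitem{Szego}
G.~Szeg\H{o},
\emph{Orthogonal Polynomials}, 4th ed.,
Amer. Math. Soc., Providence, 1975.

\bibitem{Voutier}
P.~M.~Voutier,
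\emph{Bounds on the number of squares in recurrence sequences},
J. Number Theory \textbf{265} (2024), 291--343; arXiv:2401.01293.

\bibitem{Wakabayashi}
I.~Wakabayashi,
\emph{Simple families of Thue inequalities},
Ann. Sci. Math. Qu\'ebec \textbf{31} (2007), 211--232.

\bibitem{Zhang}
Z.-L.~Zhang,
\emph{Equalities among simplest quartic fields: a complete classification},
arXiv:2608.11864 (2026).

\end{thebibliography}
\end{document}
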